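\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\U}{\mathfrak U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\h}{\mathsf h}
\newcommand{\Nrm}{\mathsf N}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\ind}{\mathrel{\downarrow}}

\title{\bfseries The Krivine--Maurey theorem for simple theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $X$ be a Banach space whose continuous first-order theory is simple.
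We prove that every infinite-dimensional closed subspace of $X$ contains
almost isometric copies of $\ell_p$ for some $1\le p<\infty$, and that
$X$ is weakly sequentially complete. In a simple expansion of $X$, the
copies can be chosen so that any given formula is almost constant on
their unit spheres. The main step shows that in a simple theory every
$\ell_p$-type over a model is stationary. We construct a superreflexive
space with a simple theory that does not embed isomorphically into any
stable Banach space. We also show that the almost isometric conclusion
fails for $\mathrm{NSOP}_1$ theories.
\end{abstract}

\section{Introduction and preliminaries}
\subsection{Introduction}
Krivine and Maurey \cite{KM}, extending a theorem of Aldous on subspaces
of $L_1$ \cite{Aldous}, proved that every infinite-dimensional subspace
of a stable Banach space contains some $\ell_p$ almost isometrically.
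Tsirelson's space contains no $\ell_p$ and no $c_0$ \cite{Tsirelson,FJ}.
A working group at the American Institute of Mathematics asked which
model-theoretic conditions ensure that every infinite-dimensional
subspace contains one of these sequence spaces, and whether a hypothesis
weaker than stability suffices \cite{AIM}. We prove that the conclusion
of Krivine and Maurey extends from stable theories to simple theories.

All Banach spaces are real. A space is \emph{stable} if
\[
 \lim_{m,\mathcal V}\lim_{n,\mathcal W}\|x_m+y_n\|
 =\lim_{n,\mathcal W}\lim_{m,\mathcal V}\|x_m+y_n\|
\]
for all bounded sequences and all ultrafilters $\mathcal V,\mathcal W$ on
$\mathbb N$. A formula $\varphi(x;y)$ has the \emph{tree property} if
there are $r<s$, an integer $k$, and parameters
$(b_\eta)_{\eta\in\omega^{<\omega}}$ in some model as follows. Along each
branch the conditions $\varphi(x;b_\eta)\le r$ are consistent, while
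$\inf_x\max_{i\le k}\varphi(x;b_{\eta_i})\ge s$ whenever
$\eta_1,\dots,\eta_k$ are distinct immediate successors of one node.
A theory is \emph{simple} if no formula has the tree property. Stable
theories are simple, and so are the theories of the random graph and of
pseudofinite fields.

Suppose $\Th(X)$ is simple, and let $Y\subseteq X$ be an
infinite-dimensional closed subspace. We find $1\le p<\infty$ and a
sequence $(y_i)$ in $Y$ such that
\begin{equation}\label{eq:lp}
 (1-2^{1-n})\Bigl(\sum_{i\ge n}|\alpha_i|^p\Bigr)^{1/p}
 \le\Bigl\|\sum_{i\ge n}\alpha_iy_i\Bigr\|
 \le(1+2^{1-n})\Bigl(\sum_{i\ge n}|\alpha_i|^p\Bigr)^{1/p}
\end{equation}
for every $n\ge1$ and all finitely supported scalars
(Theorem~\ref{thm:main}). In a separable simple expansion of $X$, every
formula is moreover asymptotically constant on tuples of disjointly
supported unit vectors in the span of this sequence. Thus every Banach
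space with an isomorphic copy of Tsirelson's space has the tree property,
and so does every structure that defines a distortion
(Corollary~\ref{cor:tree}). We also prove that $X$ is weakly sequentially
complete, so it is reflexive unless it contains $\ell_1$
(Theorem~\ref{thm:wsc}). For stable spaces this is due to Guerre and
Laprest\'e \cite{GL}.

Argyros, Negrepontis, and Zachariades \cite{ANZ} obtain $\ell_p$ or $c_0$
when the double limits agree on weakly compact sets. Iovino
\cite{Iovino} characterizes the presence of almost isometric copies by
definability of types. Khanaki \cite{Khanaki} shows that
$\aleph_0$-categorical spaces contain $\ell_p$ or $c_0$. That conclusion
does not pass to subspaces, since the Gurarij space is
$\aleph_0$-categorical and universal. The Hilbert spaces produced by
Shelah and Usvyatsov \cite{SU19} and by Hanson \cite{Hanson} lie in
elementary extensions. Recent work on unstable Banach spaces concerns the
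independence property. Poitevin \cite{Poitevin} gives an unstable
renorming of $\ell_2$ with an NIP norm formula. Khanaki and Poitevin
\cite{KP} prove that its complete theory is NIP and discuss a related
example of Lupini. An unstable NIP theory is never simple, so our results
concern a different class of unstable spaces.

The proof of Krivine and Maurey uses a commutative, separately continuous
convolution of types. In a simple theory, the types of two independent
vectors need not determine the type of their sum. We show that the
ambiguity disappears if one of the two types splits into arbitrarily many
independent, rescaled copies of itself (Theorem~\ref{thm:stationary}).
Two nonforking extensions of such a type can be realized at two vectors
by the independence theorem. A resampling argument then brings these
vectors arbitrarily close together. Related obstructions to simplicity
were found by Ben Yaacov for randomizations \cite{BYrandom} and by
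Berenstein, Hyttinen, and Villaveces for generic predicates on Hilbert
space \cite{BHV}. To find such a type we follow Krivine and Maurey in
combining a minimal class with a Baire category argument. Our classes
consist of types of tuples, and they are required to contain only one
independent amalgam of each pair. Baire category is applied to forking
(Lemma~\ref{lem:generic}).

Our hypothesis concerns the complete theory, whereas that of Krivine and
Maurey concerns the norm on the space itself. Neither implies the other.
The stable space $(\sum_n\ell_\infty^n)_{\ell_2}$ has the tree property,
by the proof of Lemma~\ref{lem:exponent}. In the other direction, there
is a superreflexive space with a simple theory that does not embed
isomorphically into any stable space (Theorem~\ref{thm:example}).
Simplicity cannot be weakened to $\mathrm{NSOP}_1$ in
Theorem~\ref{thm:main} (Proposition~\ref{prop:nsop}). We do not know
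whether every infinite-dimensional space with an $\mathrm{NSOP}_1$ theory
contains an isomorphic copy of some $\ell_p$.

\subsection{Logical conventions}
Our reference for continuous logic is \cite{BBHU}. A \emph{Banach
structure} is a metric structure in a countable language that expands a
Banach space, presented by its closed balls of rational radius. Further
sorts are allowed. Until Section~\ref{sec:conclusions}, $M$ is a separable
Banach structure with a simple theory, $X$ is its Banach space, and
$\U\succ M$ is a monster model. Unless stated otherwise, a \emph{tuple}
is a finite tuple of vectors of $\U$. Its norm is the largest norm of an
entry. Types and indiscernibility are over $M$, and $a\equiv b$ means
$\tp(a)=\tp(b)$.

Let $S_n$ be the space of types of $n$-tuples. It is locally compact and
metrizable, and the types of norm at most $R$ form a compact set.
A \emph{predicate} is a continuous real function on some $S_n$, viewed as
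a function of tuples. On bounded sets the predicates are the uniform
limits of formulas with parameters in $M$. They are therefore bounded and
uniformly norm-continuous on bounded sets. Fix a list
$\varphi_1,\varphi_2,\dots$ of predicates that is dense in each arity for
uniform convergence on bounded sets, with
\[
 \varphi_1(x)=\|x\|,\qquad \varphi_2(x,y)=\|x-y\|.
\]
For a real matrix $L$, the type of $La$ is a jointly continuous function
of $L$ and $\tp(a)$.

\subsection{Independence in simple theories}
For a small set $C$ and possibly infinite tuples $a,b$, write $a\ind_Cb$
if, for every $C$-indiscernible sequence $(b_i)$ with $b_0=b$, some $a'$
satisfies $a'b_i\equiv_Cab$ for all $i$. This holds whenever $\tp(a/Cb)$
is finitely satisfiable in $C$. We write $\ind$ for $\ind_M$. If $a$ is a
vector and $a\ind a$, then every indiscernible sequence starting with $a$
is constant, so $a\in X$.

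A theory is simple exactly when $\ind$ has \emph{local character}. In a
countable language this means that for every finite $a$ and every $B$
there is a countable $C\subseteq B$ with $a\ind_CB$. In a simple theory
the following properties also hold.
\begin{enumerate}[label=(\roman*),leftmargin=3em]
\item \emph{Symmetry and monotonicity.} If $a\ind_Cb$, then $b\ind_Ca$,
and either side may be replaced by a tuple from its definable closure.
\item \emph{Transitivity.} $a\ind_Cbd$ if and only if $a\ind_Cb$ and
$a\ind_{Cb}d$.
\item \emph{Extension.} If $a\ind_Cb$, then for every $d$ there is
$a'\equiv_{Cb}a$ with $a'\ind_Cbd$.
\item \emph{Independence theorem.} If $b\ind b'$, $c\ind b$, $c'\ind b'$,
and $c\equiv c'$, then there is $d\ind bb'$ with $db\equiv cb$ and
$db'\equiv c'b'$.
\end{enumerate}
For classical logic see \cite{KimPillay}. Ben Yaacov
\cite{BYsimple,BYthick} proves these facts for thick compact abstract
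theories, which include continuous theories \cite{BU}. There is an
exposition in \cite[Chapter~5]{Kamsma}.

A sequence $(a_i)$ is \emph{independent} if $a_i\ind a_{<i}$ for all $i$.
By (i) and (ii), independence does not depend on the order of the terms,
and linear combinations of disjoint groups of terms again form an
independent sequence. If two independent sequences are independent from
each other, their concatenation is independent. An \emph{independent
amalgam} of $a$ and $b$ is a tuple $a'b'$ with $a'\equiv a$, $b'\equiv b$,
and $a'\ind b'$. The next two lemmas are standard.

\begin{lemma}[Chain condition]\label{lem:chain}
If $(b_i)_{i<\omega}$ is indiscernible and $c\ind b_0$, there is
$d\ind b_0b_1$ with $db_0\equiv db_1\equiv cb_0$.
\end{lemma}
\begin{proof}
Extend the sequence to an indiscernible sequence consisting of a segment
$J$ of order type $\omega$ followed by $(b_i)_{i<\omega_1}$. Put
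$C=M\cup J$. By extension we may assume $c\ind Cb_0$. Then $c\ind_Cb_0$,
so some $d$ satisfies $db_i\equiv_Ccb_0$ for all $i<\omega_1$. Local
character gives $\gamma<\omega_1$ with
$d\ind_{Cb_{<\gamma}}b_\gamma b_{\gamma+1}$. The type of $b_{<\gamma}$
over $Cb_\gamma b_{\gamma+1}$ is finitely satisfiable in $J$, so
$b_{<\gamma}\ind_Cb_\gamma b_{\gamma+1}$. Symmetry and transitivity give
$d\ind_Cb_\gamma b_{\gamma+1}$. Since $d\ind C$, we obtain
$d\ind b_\gamma b_{\gamma+1}$. Apply an automorphism over $M$ sending
$b_\gamma b_{\gamma+1}$ to $b_0b_1$.
\end{proof}

\begin{lemma}[Limits with one type fixed]\label{lem:closed}
Suppose $a_j\ind b_j$ and $\tp(a_jb_j)\to\tp(ab)$. If $b_j\equiv b$ for
all $j$, or if $a_j\equiv a$ for all $j$, then $a\ind b$.
\end{lemma}
\begin{proof}
By symmetry and invariance we may assume $b_j=b$. Given an indiscernible
sequence $(b'_i)$ starting with $b$, choose $a'_j$ with
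$a'_jb'_i\equiv a_jb$ for all $i$. Let $a'$ realize a cluster point of the
types of the $a'_j$ over $M$ and the sequence. Then $a'b'_i\equiv ab$ for
all $i$.
\end{proof}

When both types vary, a limit of independent pairs need not be
independent. For example, $x\ind x$ for every $x\in X$, and the types of
these vectors are dense in $S_1$.

\begin{lemma}[Limits at a generic type]\label{lem:generic}
Every nonempty compact set $K\subseteq S_1$ contains a type $\tau$ with
the following property. If $a_j\ind b_j$, $\tp(b_j)\in K$,
$\tp(a_jb_j)\to\tp(ab)$, and $b\models\tau$, then $a\ind b$.
\end{lemma}
\begin{proof}
Let $\varphi(x,y)$ be a predicate from our list, with $y$ its last
variable, and let $k,R$ be positive integers. Let $D(\varphi,k,R)$ consist
of the types in $K$ that are realized by the terms of an indiscernible
sequence $(b'_i)_{i<\omega}$ satisfying
\[
 \inf_{\|x\|\le R}\ \max_{i<k}\varphi(x,b'_i)\ge\tfrac12 .
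\]
This inequality and indiscernibility are closed conditions on the type of
the sequence. By compactness $D(\varphi,k,R)$ is closed, so its boundary
in $K$ is nowhere dense. The Baire category theorem gives $\tau\in K$
outside all these countably many boundaries.

Take $a_j,b_j,a,b$ as in the statement, and let $R$ bound their norms.
Suppose an indiscernible sequence $(b'_i)$ witnesses the failure of
$a\ind b$. By compactness there are $k$ and a neighborhood $O$ of
$\tp(ab)$ such that no $x$ of norm at most $R$ has $\tp(xb'_i)\in O$ for
all $i<k$. Choose $\varphi$ from the list with $\varphi(a,b)<1/2$ and with
$\varphi\ge1/2$ at all types outside $O$ of norm at most $R$. Then $\tau$
belongs to $D(\varphi,k,R)$, and hence to its interior in $K$. For large
$j$ we have both $\tp(b_j)\in D(\varphi,k,R)$ and $\varphi(a_j,b_j)<1/2$.
This contradicts $a_j\ind b_j$.
\end{proof}

\section{Stationarity of divisible types}\label{sec:stationary}
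\subsection{Random partitions of an independent sequence}
Let $1\le p<\infty$. Call $\tau\in S_1$ \emph{$p$-divisible} if for every
$N$ there is an independent sequence of vectors $e_1,\dots,e_N$ such that
\begin{equation}\label{eq:divisible}
 \sum_{i=1}^N\alpha_ie_i\models\tau
 \qquad\text{whenever }\alpha_i\ge0\text{ and }\sum_{i=1}^N\alpha_i^p=1 .
\end{equation}
The type of $(e_1,\dots,e_N)$ is not assumed to be invariant under
permutations. We obtain the invariance we need from concentration of
measure, in the spirit of Giordano and Pestov \cite{GP}. Let $\cB$ be the
countable algebra of finite unions of half-open dyadic intervals in
$[0,1)$, and let $\lambda$ be Lebesgue measure.

\begin{lemma}[An exchangeable family of vectors]\label{lem:exchangeable}
Let $\tau$ be a $p$-divisible type of norm $\rho$. There are vectors
$v(A)$, for $A\in\cB$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=3em]
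\item The type of $(v(A_1),\dots,v(A_k))$ depends only on the joint
distribution of the indicator functions of $A_1,\dots,A_k$.
\item $\|v(A)-v(B)\|\le2\rho\,(2\lambda(A\triangle B))^{1/p}$.
\item If $\lambda(A)=1/2$, then $v(A)\models\tau$ and $v(A)\ind v(A^c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $N$ choose a sequence as in \eqref{eq:divisible}, and put
$s_N(F)=(2/N)^{1/p}\sum_{i\in F}e_i$ for $F\subseteq\{1,\dots,N\}$. This
vector is $(2|F|/N)^{1/p}$ times a realization of $\tau$. Since
$s_N(F)-s_N(G)=s_N(F\setminus G)-s_N(G\setminus F)$, we have
\begin{equation}\label{eq:hamming}
 \|s_N(F)-s_N(G)\|\le2\rho\,(2|F\triangle G|/N)^{1/p}.
\end{equation}
Let $\xi$ be uniformly distributed in $[0,1)^N$, and put
$v_\xi(A)=s_N(\{i:\xi_i\in A\})$.

Fix $A_1,\dots,A_k\in\cB$ and a $k$-ary predicate $\varphi$ from the list.
Set
\[
 f_N(\xi)=\varphi(v_\xi(A_1),\dots,v_\xi(A_k)).
\]
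This is a function of the $N$ independent patterns in $\{0,1\}^k$ that
record which sets contain each $\xi_i$. Its mean $\mathbb Ef_N$ therefore
depends on the sets only through their joint distribution. By
\eqref{eq:hamming}, the functions $f_N$ have a common bound and a common
modulus of continuity for the normalized Hamming metrics on
$(\{0,1\}^k)^N$. Given $\varepsilon>0$, there is thus a constant $L$,
independent of $N$, such that $f_N$ is uniformly within $\varepsilon$ of
an $L$-Lipschitz function $g_N$. When the $N$ patterns are revealed one at
a time, the martingale differences of $g_N$ are bounded by $L/N$. Hence
$g_N$ has variance at most $L^2/N$. It follows that
$f_N-\mathbb Ef_N\to0$ in probability.

There are countably many choices of $\varphi$ and $A_1,\dots,A_k$. By the
law of large numbers and a diagonal choice, there are points
$\xi^N\in[0,1)^N$ such that, for all these choices and all $A\in\cB$,
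\[
 f_N(\xi^N)-\mathbb Ef_N\longrightarrow0,\qquad
 \frac1N\,|\{i:\xi^N_i\in A\}|\longrightarrow\lambda(A).
\]
Pass to a subsequence on which the types of the countable families
$(v_{\xi^N}(A))_{A\in\cB}$ converge, and let $(v(A))_{A\in\cB}$ realize
the limit. Then $\varphi(v(A_1),\dots,v(A_k))=\lim_N\mathbb Ef_N$ along
this subsequence, which gives (a). Part (b) follows from
\eqref{eq:hamming}. If $\lambda(A)=1/2$, then multiplication by scalars
tending to one turns $v_{\xi^N}(A)$ and $v_{\xi^N}(A^c)$ into independent
realizations of $\tau$ for large $N$. Lemma~\ref{lem:closed} gives (c).
\end{proof}

\subsection{Uniqueness of the nonforking extension}
A type $\tau\in S_1$ is \emph{stationary} if $ca\equiv ca'$ whenever $c$
is a tuple and $a,a'$ are realizations of $\tau$ with $c\ind a$ and
$c\ind a'$.

\begin{theorem}[Divisible types are stationary]\label{thm:stationary}
Every $p$-divisible type is stationary.
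\end{theorem}
\begin{proof}
Let $\tau$ be $p$-divisible, and fix $c,a,a'$ as in the definition of
stationarity. Call a pair of vectors $(b,b')$ \emph{good} if there is a
tuple $d$ with
\[
 d\ind bb',\qquad db\equiv ca,\qquad db'\equiv ca'.
\]
This depends only on $\tp(bb')$. Take the family from
Lemma~\ref{lem:exchangeable}. We prove by induction on $n\ge1$ that
\begin{equation}\label{eq:good}
 (v(A),v(B))\text{ is good if }\lambda(A)=\lambda(B)=\tfrac12
 \text{ and }\lambda(A\setminus B)=2^{-n}.
\end{equation}
These three measures determine the joint distribution. By part (a) of the
lemma, it is enough to find one such good pair for each $n$.

For $n=1$ we have $B=A^c$, so $v(A)$ and $v(B)$ are independent
realizations of $\tau$. Choose $c_1,c_2$ with $c_1v(A)\equiv ca$ and
$c_2v(B)\equiv ca'$. The independence theorem gives the required $d$.

Assume \eqref{eq:good} for $n$. Put $D=[0,2^{1-n})$ and
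$E=[2^{1-n},\frac12+2^{-n})$. For $i\ge0$, let $D_i$ consist of the points
of $D$ whose $(n+i)$th binary digit is zero. Relative to $D$, these sets
are stochastically independent and have probability $1/2$. Set
\[
 A_i=E\cup D_i,\qquad B_i=E\cup(D\setminus D_i).
\]
All these sets have measure $1/2$, and
$\lambda(A_i\setminus B_i)=\lambda(D_i)=2^{-n}$. Thus the pairs
$(v(A_i),v(B_i))$ are good. By part (a) of the lemma they form an
indiscernible sequence. Lemma~\ref{lem:chain} gives a single $d$ that
witnesses goodness for both $i=0$ and $i=1$ and satisfies
\[
 d\ind v(A_0)\,v(B_0)\,v(A_1)\,v(B_1).
\]
The same $d$ shows that $(v(A_0),v(B_1))$ is good. Since
$A_0\setminus B_1=D_0\cap D_1$ has measure $2^{-n-1}$, the induction is
complete.

By \eqref{eq:good} and part (b) of the lemma, there are good pairs
$(b_n,b'_n)$ with $\|b_n-b'_n\|\to0$. Let $d_n$ be their witnesses. For
every predicate $\varphi$ of the appropriate arity,
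\[
 |\varphi(c,a)-\varphi(c,a')|
 =|\varphi(d_n,b_n)-\varphi(d_n,b'_n)|\longrightarrow0,
\]
because $\|d_n\|=\|c\|$ and $\varphi$ is uniformly continuous on bounded
sets. Hence $ca\equiv ca'$.
\end{proof}

\begin{corollary}[Independent realizations]\label{cor:stationary}
Let $\tau$ be $p$-divisible. All independent sequences of $k$ realizations
of $\tau$ have the same type. If $w_j\in X$ and $\tp(w_j)\to\tau$, then
$\tp(w_jb)\to\tp(ab)$ for every tuple $b$ and every $a\models\tau$ with
$a\ind b$.
\end{corollary}
\begin{proof}
The first assertion follows from stationarity by induction on $k$. For the
second, $w_j\ind b$ because $w_j\in X$. By Lemma~\ref{lem:closed}, every
cluster point of $\tp(w_jb)$ is the type of an independent amalgam of $a$
and $b$. By stationarity it equals $\tp(ab)$.
\end{proof}

\section{Subspaces of a Banach space with a simple theory}
\subsection{Minimal classes of tuples}
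Fix subsets $Y_1\supseteq Y_2\supseteq\cdots$ of $X$. We treat two cases
together. The first gives copies of $\ell_p$, and the second gives weak
sequential completeness.
\begin{itemize}
\item In the \emph{linear case}, the $Y_n$ are nonzero closed subspaces
with intersection $\{0\}$. A \emph{combination} is a linear combination,
and a vector is \emph{normalized} if it has norm one. For
$1\le p<\infty$, the set $\Sigma_p^N$ is the unit sphere of $\ell_p^N$.
\item In the \emph{convex case}, the $Y_n$ are nonempty bounded convex
sets. A combination is a convex combination, and every vector counts as
normalized. We use only $p=1$, and $\Sigma_1^N$ is the nonnegative part of
the unit sphere of $\ell_1^N$.
\end{itemize}
A class $\cC$ of tuples, invariant under $\equiv$, is \emph{admissible} if
it satisfies the following conditions.
\begin{enumerate}[label=(A\arabic*),leftmargin=3.5em]
\item For every $n$, the types of the $n$-tuples in $\cC$ form a closed
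subset of $S_n$.
\item If $a\in\cC$, then every tuple of combinations of the entries of $a$
belongs to $\cC$.
\item Any two tuples in $\cC$ have an independent amalgam in $\cC$.
\item $\cC$ contains a normalized vector.
\end{enumerate}
Let $\cC_0$ consist of the tuples whose type is, for every $n$, a limit of
types of tuples from $Y_n$.

\begin{lemma}[Existence of a minimal class]\label{lem:minimal}
The class $\cC_0$ contains a minimal admissible class. In the linear case,
$\cC_0$ contains no nonzero vector of $X$.
\end{lemma}
\begin{proof}
Conditions (A1) and (A2) hold for $\cC_0$ by its definition. A cluster
point of the types of normalized vectors $w_n\in Y_n$ gives (A4). Given
$a,b\in\cC_0$, choose tuples $w_n$ from $Y_n$ with $\tp(w_n)\to\tp(a)$.
Since $w_n$ lies in $M$ and types are over $M$, the type of $w_nb$ is a
limit of types of tuples $w_nz$ with $z$ from $Y_n$. A realization of a
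cluster point of $\tp(w_nb)$ therefore belongs to $\cC_0$. It is an
independent amalgam of $a$ and $b$ by Lemma~\ref{lem:closed}. Thus $\cC_0$
is admissible.

Consider a chain of admissible subclasses of $\cC_0$. In each member, the
types of normalized vectors form a nonempty compact set. For $a,b$ in the
intersection of the chain, so do the types of the independent amalgams of
$a$ and $b$ in that member, by Lemma~\ref{lem:closed}. The intersection is
therefore admissible, and Zorn's lemma applies.

In the linear case, if $x\in X$ belongs to $\cC_0$, the predicate
$y\mapsto\|y-x\|$ shows that $x\in Y_n$ for all $n$. Hence $x=0$.
\end{proof}

Fix a minimal admissible class $\cC\subseteq\cC_0$. A sequence
$(a_1,\dots,a_N)$ of tuples of equal length is \emph{free} if it is
independent and its concatenation belongs to $\cC$. It is a \emph{limit
sequence} if its type is a limit of types of free sequences. The types of
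limit sequences of a given size form a closed set. Two operations preserve
free sequences, and hence limit sequences. We may form combinations of
disjoint groups of terms. We may also replace every term by a fixed list
of combinations of its entries. By repeated use of (A3), every tuple in
$\cC$ begins an infinite sequence of tuples of the same type whose initial
segments are free.

\begin{lemma}[Amalgamation of limit sequences]\label{lem:amalgam}
Let $\mathbf a=(a_i)_{i\le N}$ and $\mathbf b=(b_i)_{i\le N}$ be limit
sequences. They have an independent amalgam $\mathbf a'\mathbf b'$ such
that $(a'_ib'_i)_{i\le N}$ is a limit sequence.
\end{lemma}
\begin{proof}
Choose free sequences $\mathbf a^m$ and $\mathbf b^n$ whose types converge
to those of $\mathbf a$ and $\mathbf b$. Let $r_{mn}$ be the type of an
independent amalgam of $\mathbf a^m$ and $\mathbf b^n$ that belongs to
$\cC$. Its $2N$ terms are independent, so pairing corresponding terms
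gives a free sequence.

For fixed $m$, let $r_m$ be a cluster point of $(r_{mn})_n$. The type of
the first side is fixed, so by Lemma~\ref{lem:closed} $r_m$ is the type of
an independent amalgam of $\mathbf a^m$ and $\mathbf b$. Let $r$ be a
cluster point of $(r_m)_m$. Now the type of the second side is fixed, so
$r$ is the type of an independent amalgam of $\mathbf a$ and $\mathbf b$.
It lies in the closure of the $r_{mn}$, so any realization has the
required property.
\end{proof}

\subsection{A divisible type in the minimal class}
Let $\cH_p$ be the class of tuples $a$ such that, for every $N$, some
limit sequence $(a_1,\dots,a_N)$ satisfies
\begin{equation}\label{eq:homogeneous}
 \sum_{i=1}^N\alpha_ia_i\equiv a\qquad(\alpha\in\Sigma_p^N).
\end{equation}
Taking $N=1$ shows that $\cH_p\subseteq\cC$. We shall prove that $\cH_p$
is admissible for some $p$.

We use the second stabilization principle of Odell, Rosenthal, and
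Schlumprecht \cite{ORS} for the spaces $\ell_p^N$. For all
$L,\varepsilon>0$ and every $k$ there is $N$ such that each $L$-Lipschitz
function on $\ell_p^N$ has oscillation less than $\varepsilon$ on the unit
sphere of the span of some $k$ disjointly supported unit vectors. Such
vectors are isometrically equivalent to the basis of $\ell_p^k$, so the
principle can be iterated. By Lipschitz approximation, it applies to any
fixed finite number of functions on the sphere with a fixed bound and a
fixed modulus of continuity.

\begin{lemma}[Stabilization of limit sequences]\label{lem:stabilize}
Fix $n$, $R$, and $p<\infty$. Suppose that for every $N$ we are given a
limit sequence $(a_i^N)_{i\le N}$ of $n$-tuples with
\begin{equation}\label{eq:upper}
 \Bigl\|\sum_{i=1}^N\alpha_ia_i^N\Bigr\|\le R\|\alpha\|_p
 \qquad(\alpha\in\mathbb R^N).
\end{equation}
Then $\cH_p$ contains a tuple whose type is in the closure of the types
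$\tp(\sum_i\alpha_ia_i^N)$ with $N\ge1$ and $\alpha\in\Sigma_p^N$.
\end{lemma}
\begin{proof}
Fix $k$, and let $\varphi$ range over the first $k$ predicates of arity
$n$ in the list. In the linear case, apply the stabilization principle to
the functions $\alpha\mapsto\varphi(\sum_i\alpha_ia_i^N)$. By
\eqref{eq:upper}, their bounds and moduli of continuity on the sphere do
not depend on $N$. In the convex case, apply it to
$\alpha\mapsto\varphi(\sum_i|\alpha_i|a_i^N)$ and replace the resulting
vectors by their absolute values. In both cases we obtain $N$ and
disjointly supported $u^1,\dots,u^k\in\Sigma_p^N$ such that, with
$b_j^k=\sum_iu_i^ja_i^N$, each of the functions
\[
 \beta\longmapsto\varphi\Bigl(\sum_{j=1}^k\beta_jb_j^k\Bigr)
\]
has oscillation less than $1/k$ on $\Sigma_p^k$. Each $(b_j^k)_{j\le k}$
is a limit sequence.

Pass to a subsequence of the integers $k$ on which
$\tp(b_1^k,\dots,b_l^k)$ converges for every $l$, and let $(b_j)_{j\ge1}$
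realize the limits. Its initial segments are limit sequences. Every
$n$-ary predicate in the list takes the same value at $b_1$ and at
$\sum_{j\le l}\beta_jb_j$ for $\beta\in\Sigma_p^l$. Thus $b_1\in\cH_p$,
and its type is the limit of the types of the tuples $b_1^k$.
\end{proof}

\begin{lemma}[Choice of the exponent]\label{lem:exponent}
For some $p<\infty$, the class $\cH_p$ contains a normalized vector.
\end{lemma}
\begin{proof}
Take a sequence $(a_i)_{i\ge1}$ of normalized vectors of the same type
whose initial segments are free. In the convex case these segments satisfy
\eqref{eq:upper} with $p=1$, and Lemma~\ref{lem:stabilize} applies.

In the linear case the $a_i$ are linearly independent. Otherwise some
$a_i$ lies in the span of its predecessors, so $a_i\ind a_i$ and
$a_i\in X$, contrary to Lemma~\ref{lem:minimal}. By Mazur's construction,
some block sequence of $(a_i)$ is basic. Krivine's theorem
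\cite{Krivine,Lemberg} states that for every basic sequence there is
$p\in[1,\infty]$ such that, for each $N$, some successive blocks
$a_1^N,\dots,a_N^N$ satisfy
\[
 \|\alpha\|_p\le\Bigl\|\sum_{i=1}^N\alpha_ia_i^N\Bigr\|
 \le(1+1/N)\|\alpha\|_p\qquad(\alpha\in\mathbb R^N).
\]
Here these blocks form free sequences. If $p<\infty$,
Lemma~\ref{lem:stabilize} gives a vector of norm one in $\cH_p$.

The case $p=\infty$ is incompatible with simplicity; compare \cite{SU06}.
Every finite metric space embeds isometrically in some $\ell_\infty^N$. By
saturation, every small bounded metric space would embed isometrically in
a ball of $\U$. Consider the graph on $\omega^{<\omega}\cup\omega^\omega$
that joins each branch to its finite initial segments. It has diameter
$4$, and distinct immediate successors of a node are at distance $4$. An
isometric copy of this graph witnesses the tree property of $\|x-y\|$ with
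$r=1$, $s=2$, and $k=2$.
\end{proof}

\begin{proposition}[Existence of an $\ell_p$-type]\label{prop:type}
There are $p<\infty$ and a $p$-divisible type $\tau$ of a normalized
vector in $\cC_0$ such that $\sum_i\alpha_ie_i\models\tau$ for all
independent realizations $e_1,\dots,e_N$ of $\tau$ and all
$\alpha\in\Sigma_p^N$.
\end{proposition}
\begin{proof}
\textit{Step 1. The class $\cH_p$ is admissible.}
Take $p$ from Lemma~\ref{lem:exponent}, so that (A4) holds. If
$a^j\in\cH_p$ and $\tp(a^j)\to\tp(a)$, the witnesses of length $N$ for the
$a^j$ are uniformly bounded. A cluster point of their types gives a
witness for $a$. This proves (A1). Applying the same list of combinations
to every term of a witness proves (A2).

Let $a,b\in\cH_p$. For each $N$, apply Lemma~\ref{lem:amalgam} to their
witnesses of length $N$. We obtain a limit sequence
$(a_i^Nb_i^N)_{i\le N}$ such that
\begin{equation}\label{eq:pairs}
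 \Bigl(\sum_i\alpha_ia_i^N,\ \sum_i\alpha_ib_i^N\Bigr)
\end{equation}
is an independent amalgam of $a$ and $b$ for every $\alpha\in\Sigma_p^N$.
These sequences satisfy \eqref{eq:upper} with $R=\max\{\|a\|,\|b\|\}$, by
homogeneity in the linear case and by the triangle inequality in the
convex case. Lemma~\ref{lem:stabilize} gives a tuple in $\cH_p$ whose type
is a limit of types of tuples \eqref{eq:pairs}. It is an independent
amalgam of $a$ and $b$ by Lemma~\ref{lem:closed}. This proves (A3).
By minimality, $\cH_p=\cC$.

\textit{Step 2. The witnesses for a generic type are independent.}
Let $K$ be the compact set of types of normalized vectors in $\cC$, and
choose $\tau\in K$ by Lemma~\ref{lem:generic}. By Step~1, for every $N$
there is a limit sequence $(e_1,\dots,e_N)$ with
$\sum_i\alpha_ie_i\models\tau$ for all $\alpha\in\Sigma_p^N$. In
particular, each $e_i$ realizes $\tau$. Choose free sequences
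$(e_1^j,\dots,e_N^j)$ whose types converge to its type. In the linear case
we may divide their terms by their norms, which tend to one. Thus
$\tp(e_i^j)\in K$ and $e^j_{<i}\ind e_i^j$. The choice of $\tau$ gives
$e_{<i}\ind e_i$ for every $i$. Hence $\tau$ is $p$-divisible. By
Corollary~\ref{cor:stationary}, every independent sequence of $N$
realizations of $\tau$ has the type of $(e_1,\dots,e_N)$.
\end{proof}

\subsection{Approximation inside the space}
Fix $p$ and $\tau$ from Proposition~\ref{prop:type}, and let
$a,b_1,b_2,\dots$ be independent realizations of $\tau$. The next proof is
the extraction argument of \cite{KM}, carried out for all predicates.

\begin{proposition}[Uniform approximation on disjoint blocks]
\label{prop:extract}
There are vectors $y_n\in Y_n$ with the following property. Let
$s\le n\le N$, let $k$ be the arity of $\varphi_s$, and let
$u^1,\dots,u^k\in\Sigma_p^N$ have disjoint supports in $\{n,\dots,N\}$.
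Then
\begin{equation}\label{eq:extract}
 \Bigl|\varphi_s\Bigl(\sum_iu_i^1y_i,\dots,\sum_iu_i^ky_i\Bigr)
       -\varphi_s(b_1,\dots,b_k)\Bigr|\le2^{1-n}.
\end{equation}
\end{proposition}
\begin{proof}
Choose $w_j\in Y_j$ with $\tp(w_j)\to\tau$. Let $J=[-1,1]$ in the linear
case and $J=[0,1]$ in the convex case. Consider a $k$-ary predicate
$\varphi$, an index $l\le k$, and parameters $x\in X^k$,
$\beta\in[0,1]^k$, and $\alpha\in J$. Put $z_i=x_i+\beta_ib_i$ and
$\gamma=(|\alpha|^p+\beta_l^p)^{1/p}$, and define
\[
 \Delta(w)=\varphi(z_1,\dots,x_l+\alpha w+\beta_lb_l,\dots,z_k)
          -\varphi(z_1,\dots,x_l+\gamma b_l,\dots,z_k).
\]
If $\gamma>0$, replacing $b_l$ by $(\alpha a+\beta_lb_l)/\gamma$ in
$(b_1,\dots,b_k)$ gives another independent sequence of realizations of
$\tau$. It has the same type, so $\Delta(a)=0$. This is also true if
$\gamma=0$. By Corollary~\ref{cor:stationary}, $\Delta(w_j)\to0$. By
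uniform continuity of $\varphi$, the convergence is uniform when
$(x,\beta,\alpha)$ ranges over a compact set.

Suppose $y_1,\dots,y_{m-1}$ have been chosen, and let $F_m$ be the compact
set of sums $\sum_{i<m}t_iy_i$ with $|t_i|\le1$. Put $y_m=w_j$, where
$j\ge m$ is so large that $|\Delta(w_j)|\le2^{-m}$ for each of
$\varphi_1,\dots,\varphi_m$, all $l,\beta,\alpha$, and all $x$ with
entries in $F_m$.

Given $u^1,\dots,u^k$ as in the statement, define $k$-tuples $z^m$ for
$n\le m\le N+1$ by
\[
 z_l^m=\sum_{i<m}u_i^ly_i+\Bigl(\sum_{i\ge m}|u_i^l|^p\Bigr)^{1/p}b_l .
\]
Then $z^n=(b_1,\dots,b_k)$, and $z^{N+1}$ is the first argument of
$\varphi_s$ in \eqref{eq:extract}. For each $m$, at most one $l$ has
$u_m^l\ne0$. The choice of $y_m$ therefore gives
$|\varphi_s(z^{m+1})-\varphi_s(z^m)|\le2^{-m}$. Summing over
$n\le m\le N$ proves \eqref{eq:extract}.
\end{proof}

\subsection{Copies of \texorpdfstring{$\ell_p$}{lp} and weak sequential
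completeness}\label{sec:conclusions}

\begin{theorem}[Krivine--Maurey theorem for simple theories]
\label{thm:main}
Let $M$ be a Banach structure with a simple theory, and let $Y$ be an
infinite-dimensional closed subspace of its Banach space $X$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=3em]
\item There are $1\le p<\infty$ and a sequence $(y_i)$ in $Y$ satisfying
\eqref{eq:lp}. In particular, for every $\varepsilon>0$ some subspace of
$Y$ is $(1+\varepsilon)$-isomorphic to $\ell_p$.
\item If $M$ is separable, the sequence can be chosen so that every
predicate $\varphi(x_1,\dots,x_k)$ has a limit $c_\varphi$ in the
following sense. For every $\varepsilon>0$ there is $n$ such that
\[
 \Bigl|\varphi\Bigl(\sum_iu_i^1y_i,\dots,\sum_iu_i^ky_i\Bigr)
 -c_\varphi\Bigr|<\varepsilon
\]
for all unit vectors $u^1,\dots,u^k$ of $\ell_p$ with finite disjoint
supports in $[n,\infty)$.
\end{enumerate}
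\end{theorem}
\begin{proof}
For (a), we may replace $Y$ by a separable infinite-dimensional closed
subspace and $M$ by a separable elementary substructure containing it.
Thus assume $M$ is separable. Choose functionals $f_i\in X^*$ that
separate the points of $X$, and put $Y_n=Y\cap\bigcap_{i\le n}\ker f_i$.
Apply Proposition~\ref{prop:extract} in the linear case. Since
$\|b_1\|=1$, inequality \eqref{eq:extract} for $\varphi_1$ is
\eqref{eq:lp}. In particular, all tuples in \eqref{eq:extract} have norm
at most two. Every predicate is a uniform limit on such tuples of
predicates from the list. Hence (b) holds with
$c_\varphi=\varphi(b_1,\dots,b_k)$.
\end{proof}

An equivalent norm $\nu$ \emph{distorts} an infinite-dimensional closed
subspace $Y$ if, for some $C>1$, every infinite-dimensional closed
subspace of $Y$ contains unit vectors $x,y$ with $\nu(x)>C\nu(y)$.

\begin{corollary}[Sources of the tree property]\label{cor:tree}
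The theory of a Banach structure has the tree property in each of the
following cases.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=3em]
\item Some infinite-dimensional closed subspace contains no isomorphic
copy of any $\ell_p$. For example, some subspace is isomorphic to
Tsirelson's space or is hereditarily indecomposable.
\item Some definable equivalent norm distorts a subspace.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) follows from Theorem~\ref{thm:main}(a). For (b), suppose the
theory is simple. Pass to a separable elementary substructure containing
the parameters of the norm $\nu$ and an infinite-dimensional closed
subspace $Y$ that $\nu$ distorts. Apply the theorem to $Y$ and the
predicate $\nu$. The ratio $\nu(x)/\|x\|$ tends uniformly to $c_\nu>0$ on
the nonzero vectors in the closed spans of the tails of $(y_i)$. This
contradicts distortion.
\end{proof}

\begin{theorem}[Weak sequential completeness]\label{thm:wsc}
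A Banach space with a simple theory is weakly sequentially complete. It is
reflexive if and only if it contains no isomorphic copy of $\ell_1$.
\end{theorem}
\begin{proof}
Let $(x_i)$ be weakly Cauchy, and pass to a separable elementary
substructure containing it. Apply Proposition~\ref{prop:extract} in the
convex case with $Y_n=\operatorname{conv}\{x_i:i\ge n\}$. For every
bounded functional $f$ we have $\lim_nf(y_n)=\lim_if(x_i)$, so
$(y_{2i}-y_{2i+1})$ is weakly null. By Mazur's theorem, for each $n\ge2$
there are convex coefficients $(t_i)_{i\ge n}$ with
\[
 \Bigl\|\sum_it_iy_{2i}-\sum_it_iy_{2i+1}\Bigr\|\le2^{-n}.
\]
Inequality \eqref{eq:extract} for $\varphi_2$ gives
$\|b_1-b_2\|\le3\cdot2^{-n}$, so $b_1=b_2$. The same inequality now gives
$\|y_i-y_j\|\le2^{1-n}$ for $i,j\ge n$. Thus $(y_n)$ converges in norm,
and its limit is the weak limit of $(x_i)$.

If the space contains no copy of $\ell_1$, every bounded sequence has a
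weakly Cauchy subsequence by Rosenthal's theorem \cite{Rosenthal}. This
subsequence converges weakly, so the space is reflexive by the
Eberlein--\v Smulian theorem. Conversely, a reflexive space contains no
copy of $\ell_1$.
\end{proof}

\appendix
\section{A simple space that embeds in no stable space}
We adapt the seminorm studied in \cite{Poitevin,KP}, replacing ordered
pairs by long transitive tuples in the random tournament. Real
interpolation makes the resulting spaces locally close to Hilbert space,
which allows us to take their sum.

\begin{theorem}[A simple space with no stable renorming]
\label{thm:example}
There is a separable superreflexive space $Z$ with a simple theory that
does not embed isomorphically into any stable Banach space.
\end{theorem}
\begin{proof}
\textit{Step 1. Construction.}
Let $(I,\to)$ be the countable random tournament. Fix $n\ge2$ and put
$m=n^{2n}$. Let $H_n$ be the Hilbert space with norm $\h$ and orthonormal
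basis $E_i^{n,k}$, for $i\in I$ and $1\le k\le m$. Let $\mathcal E_n$
consist of the sums $\sum_{k=1}^mE_{i_k}^{n,k}$ in which $i_k\to i_l$
whenever $k<l$. Define
\begin{equation}\label{eq:interpolation}
\begin{aligned}
 \Nrm(x)&=\max\Bigl\{\h(x),\sup_{e\in\mathcal E_n}|\langle x,e\rangle|\Bigr\},\\
 K(t,x)^2&=\inf_{y\in H_n}\bigl(\h(x-y)^2+t^2\Nrm(y)^2\bigr),\\
 \|x\|_n^2&=c_n\int_0^\infty t^{-2/n}K(t,x)^2\,\frac{dt}t,
\end{aligned}
\end{equation}
where $c_n^{-1}=\int_0^\infty t^{1-2/n}(1+t^2)^{-1}\,dt$. Since
$\h\le\Nrm\le\sqrt m\,\h$, we have
\begin{equation}\label{eq:Kbounds}
 \frac{t^2}{1+t^2}\,\h(x)^2\le K(t,x)^2\le\frac{mt^2}{1+mt^2}\,\h(x)^2 .
\end{equation}
Integrating gives $\h\le\|\cdot\|_n\le n\h$. Let $Z$ be the $\ell_2$-sum
of the spaces $(H_n,\|\cdot\|_n)$ for $n\ge2$.

The parallelogram identity for $\h$ and the triangle inequality for $\Nrm$
give
\[
 K(t,x+y)^2+K(t,x-y)^2\le2K(\sqrt2\,t,x)^2+2K(\sqrt2\,t,y)^2 .
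\]
After integration and a change of variable,
\begin{equation}\label{eq:parallelogram}
 \|x+y\|_n^2+\|x-y\|_n^2\le2^{1+1/n}\bigl(\|x\|_n^2+\|y\|_n^2\bigr).
\end{equation}
The same inequality holds in $Z$ with constant $2^{3/2}<4$. Thus $Z$ is
uniformly nonsquare, and hence superreflexive \cite{James}.

\textit{Step 2. Embeddings into stable spaces.}
Choose $j_1,j_2,\ldots\in I$ with $j_r\to j_s$ for $r<s$, and consider
$x=\sum_{k=1}^mE^{n,k}_{j_{r_k}}$. If $r_1>\dots>r_m$, each member of
$\mathcal E_n$ shares at most one basis vector with $x$. Then
$\Nrm(x)=\h(x)$, the first inequality in \eqref{eq:Kbounds} is an
equality, and $\|x\|_n=\sqrt m$. If $r_1<\dots<r_m$, then
$x\in\mathcal E_n$. For $y\in H_n$ and $s=\langle y,x\rangle/m$ we have
$\h(x-y)^2\ge m(1-s)^2$ and $\Nrm(y)\ge m|s|$. Minimizing over $s$ shows
that the second inequality in \eqref{eq:Kbounds} is an equality, so
$\|x\|_n=n\sqrt m$.

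In a stable space, the iterated ultralimit of
$\|x^1_{r_1}+\dots+x^m_{r_m}\|$ for bounded sequences does not depend on
the order of the $m$ limits \cite{KM}. An embedding of $Z$ into a stable
space would therefore have distortion at least $n$ for every $n$.

\textit{Step 3. The monster model of an expansion.}
Expand $Z$ by the discrete sort $(I,\to)$, the maps $i\mapsto E_i^{n,k}$,
the projections $P_n$ onto $H_n$, and the predicates
$\langle P_nx,P_ny\rangle$. It is enough to prove that this expansion has
a simple theory. Take a monster model $\U$ whose tournament $I^*$ is
itself strongly homogeneous over small sets
\cite[Proposition~7.12]{BBHU}, and let $Z^*$ be its Banach space.

The identities
$\|x\|^2=\sum_{n\le r}\|P_nx\|^2+\|x-\sum_{n\le r}P_nx\|^2$ hold in $Z^*$.
Hence $Z^*$ is the $\ell_2$-sum of the spaces $P_nZ^*$ and
$D_\infty=\bigcap_n\ker P_n$. On $\bigcap_{n\le r}\ker P_n$, inequality
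\eqref{eq:parallelogram} holds with constant $2^{1+1/r}$. On $D_\infty$ it
therefore holds with constant $2$, so $D_\infty$ is a Hilbert space. Each
$P_nZ^*$ is a Hilbert space for the named inner product. Let $D_n$ be the
orthogonal complement in it of the orthonormal vectors $E_i^{n,k}$ with
$i\in I^*$.

The norm on $P_nZ^*$ is still given by \eqref{eq:interpolation}, with
$I^*$ in place of $I$. Indeed, $\Nrm$ is given by a formula, and the
infimum may be restricted to $\h(y)\le2\h(x)$. The integral is a uniform
limit of Riemann sums on bounded sets, by \eqref{eq:Kbounds} and
monotonicity of $K$ in $t$. Consequently, any automorphism of $I^*$
together with any orthogonal transformations of the spaces $D_n$,
$2\le n\le\infty$, induces an automorphism of $\U$.

By saturation, each $D_n$ contains orthonormal families of every small
cardinality. For finite $n$, the required conditions are approximately
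satisfied by normalized averages of long disjoint blocks of basis vectors.
For $n=\infty$, use unit vectors from distinct summands of large index.
Thus every linear isometry between small closed subspaces of $D_n$ extends
to an orthogonal transformation. By quantifier elimination for the random
tournament, every isomorphism between small subtournaments of $I^*$
extends to an automorphism.

\textit{Step 4. Local character.}
For a small set $B$, let $J(B)\subseteq I^*$ consist of the indices that
belong to $B$ or at which a vector of $B$ has a nonzero coefficient. Let
$V_n(B)$ be the closed span of the $D_n$-components of the vectors of $B$.
Put $\widehat B=B\cup J(B)\cup\bigcup_{n\le\infty}V_n(B)$. By Bessel's
inequality, $J(B)\subseteq\acl(B)$. The components of a vector are limits
of terms in that vector and its indices, so $\widehat B\subseteq\acl(B)$.

Let $a$ be a finite tuple from any sorts. The set $J(a)$ is countable, and
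each $V_n(a)$ is finite-dimensional. Let $\pi_n$ be the orthogonal
projection of $D_n$ onto $V_n(B)$. Choose a countable $C\subseteq B$ with
\[
 J(a)\cap J(B)\subseteq J(C),\qquad
 \pi_nV_n(a)\subseteq V_n(C)\quad(2\le n\le\infty).
\]
We show that $a\ind_{\widehat C}\widehat B$. This implies $a\ind_CB$,
because every $C$-indiscernible sequence is $\acl(C)$-indiscernible.

Write a $\widehat C$-indiscernible sequence starting with $\widehat B$ as
$(f_r(\widehat B))_{r<\omega}$, where the $f_r$ are automorphisms fixing
$\widehat C$ pointwise. For $j,j'\in J(B)$, indiscernibility shows that
$f_r(j)=f_s(j')$ implies $j=j'$. By saturation there is therefore an
embedding $g$ of the tournament $J(a)\setminus J(C)$ into
$I^*\setminus\bigcup_rf_r(J(B))$ such that
\[
 g(i)\to f_r(j)\quad\Longleftrightarrow\quad i\to j
 \qquad(j\in J(B),\ r<\omega).
\]
For each $n\le\infty$, choose a linear isometry $g_n$ from
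$(1-\pi_n)V_n(a)$ into $D_n$ whose range is orthogonal to all the spaces
$f_r(V_n(B))$.

By Step~3, for each $r$ there is an automorphism $\sigma_r$ that extends
$g$ and all the $g_n$, and agrees with $f_r$ on $J(B)$ and on all the
$V_n(B)$. It then agrees with $f_r$ on $\widehat B$. By the choice of $C$,
the tuple $a'=\sigma_r(a)$ does not depend on $r$. Hence
$a'f_r(\widehat B)\equiv_{\widehat C}a\widehat B$ for all $r$. This proves
local character, and so the theory is simple.
\end{proof}

\section{Failure for \texorpdfstring{$\mathrm{NSOP}_1$}{NSOP1} theories}
The $\mathrm{NSOP}_1$ theories form the next class beyond the simple
theories in Shelah's hierarchy. They are defined by the absence of a tree
pattern for formulas, so the class is closed under interpretations.
Berenstein, Hyttinen, and Villaveces \cite{BHV} prove that the theory of
Hilbert spaces with a predicate $d(x)=\min\{1,\dist(x,A)\}$, where $A$ is
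an arbitrary subset, has an $\mathrm{NSOP}_1$ model companion.

\begin{proposition}[No almost isometric copies]\label{prop:nsop}
There is a renorming of Hilbert space whose theory in the pure Banach
language is $\mathrm{NSOP}_1$ and which has an infinite-dimensional closed
subspace containing neither $c_0$ nor any $\ell_p$ almost isometrically.
\end{proposition}
\begin{proof}
By the distortion theorem of Odell and Schlumprecht \cite{OS}, there are
symmetric sets $A,B$ of unit vectors in $\ell_2$ and $0<\delta\le1$ such
that $\dist(A,B)\ge\delta$ and every infinite-dimensional closed subspace
meets both sets. Embed $(\ell_2,\min\{1,\dist(\cdot,A)\})$ in a separable
model $(H,d)$ of the model companion. Write $\h$ for the norm of $H$, and
put
\[
 \nu(x)=\sup_{\h(y)\le1}\bigl(1-\tfrac12d(y)\bigr)\,|\langle x,y\rangle|.
\]
This is a definable norm with $\h/2\le\nu\le\h$. Its balls are definable
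by radial retraction, as in \cite[Lemma~1.1]{KP}. Thus $(H,\nu)$ is
interpreted in $(H,d)$ and has an $\mathrm{NSOP}_1$ theory.

We have $\nu=1$ on $A$. Let $x\in B$ and $\h(y)\le1$. If $y$ is within
$\delta/2$ of $x$ or $-x$, then $d(y)\ge\delta/2$, since $d$ is
$1$-Lipschitz. Otherwise $|\langle x,y\rangle|\le1-\delta^2/8$. Hence
$\nu\le1-\delta^2/8$ on $B$.

The subspace $(\ell_2,\nu)$ contains no copy of $c_0$ or of $\ell_p$ for
$p\ne2$. Suppose an infinite-dimensional closed subspace of it carries a
Hilbert norm $\h'$ with $\h'\le\nu\le C\h'$. Given $\varepsilon>0$, the
spectral theorem gives $c>0$ and a further infinite-dimensional closed
subspace on which $c\h\le\h'\le(1+\varepsilon)c\h$. This subspace meets
$A$ and $B$, so $1\le C(1+\varepsilon)c$ and $c\le1-\delta^2/8$.
Therefore $C\ge(1-\delta^2/8)^{-1}>1$.
\end{proof}

\end{document}
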